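\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\def\R{\mathbb R}
\def\Sky{\mathfrak S}
\def\wt{\widetilde}
\let\p\partial
\let\epsilon\varepsilon
\let\phi\varphi

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{{\Alph{mainthm}}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\renewcommand{\thesubsection}{\arabic{subsection}}
\numberwithin{equation}{subsection}

\title[The Legendrian Low conjecture and Schauder's theorem]
{The Legendrian Low conjecture and Schauder's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X^{m+1},g)$ be a globally hyperbolic spacetime whose Cauchy surface is covered
by an open subset of $\R^m$. Chernov and Nemirovski proved that causally related events
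in $X$ have Legendrian linked skies, as conjectured by Nat\'ario and Tod.
We give a short proof of this theorem by applying Schauder's fixed point theorem
to the gradient flow of the classical action functional.
The proof uses no generating functions, sheaves, or homology of any kind.
\end{abstract}

\maketitle

\subsection{Introduction}
The light rays of a globally hyperbolic spacetime $(X^{m+1},g)$, $m\ge 2$, form a contact
manifold $\mathfrak N$, which is a copy of the spherical cotangent bundle $ST^*M$ of any smooth
spacelike Cauchy surface $M\subset X$. The rays through an event $x$ make up its {\it sky\/},
a Legendrian sphere $\Sky_x\subset\mathfrak N$. If two events are causally unrelated, then their
skies can be moved to a pair of fibres of $ST^*M$ by an isotopy of Legendrian links.
Skies that intersect or admit no such isotopy are called {\it Legendrian linked}.
(See \S\ref{skies} for the definitions.)

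The idea that causality should be visible as linking of skies is due to Low~\cite{Low0}.
Its Legendrian form was conjectured by Nat\'ario and Tod~\cite[Conjecture~6.4]{NT}
for open subsets $M\subset\R^3$. Chernov and Nemirovski~\cite{CN1} established it in the
following generality, and the purpose of this note is to give a simpler proof of their result.

\begin{mainthm}[Legendrian Low Conjecture]
\label{thma}
Let $M$ be a smooth spacelike Cauchy surface in a globally hyperbolic spacetime $(X,g)$.
If some covering space of $M$ is diffeomorphic to an open subset of\/ $\R^m$, $m\ge 2$,
then any two causally related events in $X$ have Legendrian linked skies.
\end{mainthm}

The other two theorems of~\cite{CN1} follow as well. For the first of them we use,
as is done there, the classification of Legendrian cable links by Ding and Geiges~\cite{DG}.
That classification plays no part in the proofs of Theorems~\ref{thma} and~\ref{thmc}.

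\begin{mainthm}[Low's Conjecture]
\label{thmb}
If $m=2$ and $M$ is covered by\/ $\R^2$, then any two causally related events in $X$
have topologically linked skies.
\end{mainthm}

\begin{mainthm}
\label{thmc}
Under the hypotheses of Theorem\/~{\rm\ref{thma}}, let $x$ and $y$ be causally related events
such that $\Sky_x\cap\Sky_y=\varnothing$. Then no isotopy of Legendrian links
interchanges $\Sky_x$ and $\Sky_y$.
\end{mainthm}

We keep the reduction from~\cite{CN1}. A timelike curve gives a positive isotopy of skies,
so it is enough to show that no positive Legendrian isotopy joins two fibres of $ST^*\R^m$.
All the difficulty lies in this last statement. It was proved by Colin, Ferrand, and
Pushkar'~\cite{CFP} and in~\cite{CN1}, and extended to all open manifolds in~\cite{CN2}.
(We do not treat that extension.) These proofs rest on the existence theorem for
generating functions quadratic at infinity~\cite{LS}, \cite{Che}, and on Viterbo's homological
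minimax values and their monotonicity~\cite{Vi}. Guillermou, Kashiwara, and
Schapira~\cite[\S4.3]{GKS} gave a proof by microlocal sheaf theory, and there are
Floer-theoretic approaches to positive isotopies, see e.\,g.~\cite{Da} and~\cite{CCD}.

The argument below needs none of these theories. The action $\int p\,dq-H\,dt$ is given by
an explicit formula, and for $H\ge 0$ it is bounded above by a quadratic form.
This inequality yields a trajectory of non-positive action directly, so that no critical value has
to be followed along the isotopy. The trajectory is found in \S\S\ref{saddle}--\ref{action}
by a single application of Schauder's theorem. Apart from elementary analysis, the only other results
quoted in the proof of Theorem~\ref{thma} are the Legendrian isotopy extension theorem
and the standard facts about causal curves and skies recalled in~\S\ref{skies}.

The closest earlier argument is that of~\cite{CN2}, which also intersects the moving fibre
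with the differential of a function without critical points (here, a linear function).
The analytic tools are classical. Lemma~\ref{saddlelemma} is a form of the saddle point
theorem~\cite{Ra}, \cite{BR}, and we prove it by the Lyapunov--Perron method.
Bounded gradient lines of the action were used by Conley and Zehnder~\cite{CZ},
and comparison of action functionals by Ekeland and Hofer~\cite{EH}.
Splitting an integral operator into two factors, which replaces the usual Sobolev space $H^{1/2}$
in \S\ref{action}, is an old device in the theory of Hammerstein equations~\cite{Kr}.
What appears to be new is that these tools alone prove the Legendrian Low conjecture.

\smallskip
\noindent
{\bf Contents of the paper.}
Positive isotopies are defined in \S\ref{positive} and related to causality in \S\ref{skies}.
The variational argument takes up \S\S\ref{saddle}--\ref{action} and is applied to fibres
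in \S\ref{fibres}. The three theorems are deduced in \S\S\ref{proofa}--\ref{proofb}.

\smallskip
\noindent
{\bf Conventions.}
Manifolds, isotopies, and Hamiltonians are $C^\infty$. Legendrian submanifolds are closed,
and links are ordered. Contact structures are co-oriented, and contactomorphisms respect
co-orientations. The fibre of $ST^*M$ over $x$ is denoted by $F_x$.

\subsection{Positive Legendrian isotopies}
\label{positive}
Let $(Y,\ker\alpha)$ be a contact manifold. Compactly supported contact isotopies
$\{\psi_t\}_{t\in[0,1]}$ with $\psi_0=\mathrm{id}$ correspond bijectively to compactly supported
functions $k:[0,1]\times Y\to\R$, their {\it Hamiltonians}, by the formula
$k(t,\psi_t)=\alpha(\p_t\psi_t)$. By the {\it Legendrian isotopy extension theorem\/}
\cite[Theorem~2.6.2]{Ge}, every Legendrian isotopy $\{\Lambda_t\}_{t\in[0,1]}$ has the form
$\Lambda_t=\psi_t(\Lambda_0)$ for such a contact isotopy.

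\begin{df}
A Legendrian isotopy parameterised by $\iota_t:\Lambda_0\to\Lambda_t$ is {\it positive\/}
if $\alpha(\p_t\iota_t)>0$ everywhere. We write $\Lambda\prec\Lambda'$ if a chain of one or more
positive isotopies leads from $\Lambda$ to $\Lambda'$.
\end{df}

Since $\alpha$ vanishes on $\Lambda_t$, the choice of parameterisation does not matter.
The relation $\prec$ is transitive and is preserved by contactomorphisms.

\begin{lem}
\label{extension}
If $\Lambda\prec\Lambda'$, then $\Lambda'=\psi_1(\Lambda)$ for a contact isotopy with a compactly
supported Hamiltonian $k\ge 0$.
\end{lem}

\begin{proof}
Extend a positive isotopy $\{\Lambda_t\}$ to a compactly supported contact isotopy.
Its Hamiltonian $k$ is greater than some $\delta>0$ on the compact set
$\bigcup_t\{t\}\times\Lambda_t$. Replace $k$ by $\beta\circ k$, where $\beta\ge 0$ is a smooth
function with $\beta(0)=0$ and $\beta(s)=s$ for $s\ge\delta$. Nothing changes near that set,
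so $\Lambda_0$ moves as before. For a chain, do this for each isotopy, reparameterise time monotonically
so that the Hamiltonians vanish near $t=0$ and $t=1$, and concatenate.
\end{proof}

\subsection{Skies and timelike curves}
\label{skies}
A spacetime $(X,g)$ is a connected time-oriented Lorentz manifold, here of signature $(+,\dots,+,-)$.
Two events are {\it causally related\/} if they are joined by a piecewise smooth future pointing
non-spacelike curve. A globally hyperbolic spacetime contains a smooth spacelike
{\it Cauchy surface\/} $M$, that is, a spacelike hypersurface met exactly once by every inextensible
such curve~\cite{BS1}. This hypersurface is connected.

Let $\mathfrak N$ be the set of unparameterised inextensible future pointing null geodesics.
We identify it with $ST^*M$ by assigning to $\gamma$ the class of the covector
$g(\dot\gamma,\cdot)|_{TM}$ at the point $\gamma\cap M$. The resulting contact structure
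on $\mathfrak N$ is independent of $M$, and the sky $\Sky_x=\{\gamma\mid x\in\gamma\}$ is a Legendrian
sphere depending smoothly on $x\in X$, see~\cite{Low1} and~\cite[pp.\,252--253]{NT}.
For $x\in M$ we have $\Sky_x=F_x$, and so every sky is Legendrian isotopic to a fibre.

\begin{df}
Two skies are {\it Legendrian unlinked\/} if they are disjoint and form a link Legendrian isotopic
to a pair of different fibres of $ST^*M$. Otherwise they are {\it Legendrian linked}.
{\it Topological\/} linking is defined in the same way with smooth isotopies.
\end{df}

\begin{rem}
All pairs of different fibres are Legendrian isotopic, and their class contains the skies of any two
causally unrelated events. We shall not need this fact, but here is the argument from~\cite{CN1}.
By~\cite[Theorem~1.2]{BS2}, one can write $X=M\times\R$ so that $M=M\times\{0\}$, the slices are spacelike
Cauchy surfaces, and the vertical lines are future pointing and timelike.
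Raise the lower event vertically to the level of the other one. It cannot enter the causal future
of the other event because it is lower, nor the causal past because it did not start there.
Then slide both events to level zero, keeping them on a common slice. The skies stay disjoint throughout.
\end{rem}

The next lemma is known, see~\cite[Proposition~4.2]{CN1} and~\cite[Proposition~4.3]{CN3}.
We prove it by the Jacobi field computation used in~\cite{NT}, cf.~\cite[Proposition~8]{BIL}.

\begin{lem}
\label{causal}
If $x$ and $y$ are causally related events with disjoint skies, then
$\Sky_x\prec\Sky_y$ or $\Sky_y\prec\Sky_x$.
\end{lem}

\begin{proof}
Causally related events that do not lie on a common null geodesic are joined by a piecewise smooth
timelike curve~\cite[Chapter~10, Proposition~46]{ON}. It is therefore enough to show that
the isotopy $\{\Sky_{c(t)}\}$ is positive for every smooth past pointing timelike curve $c$.

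A point moving with this isotopy is a family of future pointing null geodesics $s\mapsto\gamma(t,s)$
with $\gamma(t,0)=c(t)$. The function $g(\p_s\gamma,\p_t\gamma)$ does not depend on the affine
parameter $s$, because
$$
\p_s\, g(\p_s\gamma,\p_t\gamma)=g(\p_s\gamma,\nabla_s\p_t\gamma)
=g(\p_s\gamma,\nabla_t\p_s\gamma)=\tfrac12\,\p_t\, g(\p_s\gamma,\p_s\gamma)=0.
$$
The geodesics cross $M$ transversally at the points $q(t)=\gamma(t,s(t))$.
Up to a positive factor, the contact form of $ST^*M$ takes the value
$g(\p_s\gamma,\dot q)$ on the velocity of the moving point. Since $\p_s\gamma$ is null,
$$
g(\p_s\gamma,\dot q)=g(\p_s\gamma,\p_t\gamma)|_{s=s(t)}=g(\p_s\gamma(t,0),\dot c(t)).
$$
This is the product of a future pointing null vector and a past pointing timelike vector,
and hence it is positive.
\end{proof}

\subsection{A saddle point lemma}
\label{saddle}
Recall that the closed convex hull of a relatively compact set in a Hilbert space is compact.
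{\it Schauder's theorem\/} states that a continuous map of a non-empty compact convex set
in such a space to itself has a fixed point.

\begin{lem}
\label{saddlelemma}
Let $E$ be a real Hilbert space and $h:E\times E\to[0,\infty)$ a differentiable function whose gradient
$(h_u,h_v)$ is Lipschitz and has relatively compact range. Then the function
$$
A(u,v)=\langle u,v\rangle_E-h(u,v)
$$
has a critical point at which $A\le 0$.
\end{lem}

\begin{proof}
The vector field $-\nabla A=(h_u-v,\,h_v-u)$ is Lipschitz, so its flow exists for all times $s$
and is continuous. Put $f_\pm=h_v\pm h_u$. Along the flow,
$$
(u+v)'=-(u+v)+f_+,\qquad (u-v)'=(u-v)-f_-.
$$
Let $D\subset E$ be a compact convex set containing $0$ and all values of $f_\pm$.
For $w\in D$, consider the flow line starting at $(w/2,-w/2)$, and write $f_\pm(s)$ for
the values of $f_\pm$ along it. Then
$$
(u+v)(s)=\int_0^s e^{\sigma-s}f_+(\sigma)\,d\sigma,\qquad
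(u-v)(s)=e^s\Bigl(w-\int_0^s e^{-\sigma}f_-(\sigma)\,d\sigma\Bigr).
$$
The map
$$
w\longmapsto\int_0^\infty e^{-\sigma}f_-(\sigma)\,d\sigma
$$
is continuous by dominated convergence and takes $D$ to $D$ by convexity.
Let $w$ be its fixed point. For this $w$ we get
$$
(u-v)(s)=\int_s^\infty e^{s-\sigma}f_-(\sigma)\,d\sigma.
$$
Thus, by convexity again, both $u+v$ and $u-v$ lie in $D$ for all $s\ge 0$, and the flow line
stays in a compact set.

Along this line $A$ is bounded below and $A'=-\|\nabla A\|^2$. Hence $\nabla A$ tends to zero on
some sequence of its points, and a limit point of that sequence is critical for~$A$.
Since $A$ is non-increasing along the line and its initial value is $-\|w\|^2/4-h\le 0$,
the critical value is non-positive.
\end{proof}

\subsection{The action of a non-negative Hamiltonian}
\label{action}
Let $E=L^2([0,1],\R^m)$. Abel's operator
$$
(Bf)(t)=\frac1{\sqrt\pi}\int_0^t\frac{f(s)}{\sqrt{t-s}}\,ds
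$$
is compact on $E$. Indeed, removing the part $t-s<\epsilon$ of the kernel leaves a Hilbert--Schmidt
operator, and the removed part has norm at most $2\sqrt{\epsilon/\pi}$ by Young's inequality.
Since $\int_s^t((t-\tau)(\tau-s))^{-1/2}\,d\tau=\pi$, the operator $B$ and its adjoint satisfy
\begin{equation}
\label{abel}
(B^2f)(t)=\int_0^t f,\qquad \bigl((B^*)^2f\bigr)(t)=\int_t^1 f.
\end{equation}

\begin{prop}
\label{trajectory}
Let $H(t,q,p)\ge 0$ be a compactly supported smooth function on $[0,1]\times\R^m\times\R^m$
and let $a\in\R^m$. Then Hamilton's equations $\dot q=H_p$, $\dot p=-H_q$ have a solution such that
$q(0)=0$, $p(1)=a$, and
\begin{equation}
\label{inequality}
\int_0^1\bigl(\langle p,\dot q\rangle-H\bigr)\,dt\le\langle a,q(1)\rangle.
\end{equation}
\end{prop}

\begin{proof}
For $u,v\in E$, set
$$
q=Bu,\qquad p=a+B^*v,\qquad h(u,v)=\int_0^1H(t,q(t),p(t))\,dt\ge 0.
$$
The first and second derivatives of $H$ are bounded. Therefore $H_q$ and $H_p$, evaluated
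along $(q,p)$, are bounded Lipschitz functions of $(u,v)$ with values in $E$,
and Taylor's formula shows that $h$ is differentiable with
$$
h_u=B^*H_q,\qquad h_v=BH_p.
$$
As $B$ and $B^*$ are compact, Lemma~\ref{saddlelemma} applies. It gives a pair $(u,v)$ such that
$$
u=BH_p,\qquad v=B^*H_q,\qquad \langle u,v\rangle_E\le h(u,v).
$$
By~\eqref{abel}, the two equalities imply
$$
q(t)=\int_0^tH_p,\qquad p(t)=a+\int_t^1H_q.
$$
So $q$ and $p$ are continuous and solve Hamilton's equations with the required boundary values.
Finally,
$$
\langle u,v\rangle_E=\langle H_p,B^*v\rangle_E=\int_0^1\langle\dot q,p-a\rangle\,dt
=\int_0^1\langle p,\dot q\rangle\,dt-\langle a,q(1)\rangle,
$$
which turns the inequality $\langle u,v\rangle_E\le h(u,v)$ into~\eqref{inequality}.
\end{proof}

\subsection{Application to fibres}
\label{fibres}
We regard $ST^*\R^m$ as the hypersurface $\{|p|=1\}$ in $\R^m\times\R^m$ with the contact form
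$\langle p,dq\rangle$. A compactly supported contact Hamiltonian $k$ extends to the homogeneous function
$$
K(t,q,p)=|p|\,k(t,q,p/|p|),\qquad p\ne 0.
$$
The Hamiltonian flow of $K$ commutes with dilations in $p$ and preserves $\langle p,dq\rangle$.
Along its trajectories, Euler's identity gives
\begin{equation}
\label{euler}
\langle p,\dot q\rangle=\langle p,K_p\rangle=K.
\end{equation}
Hence this flow projects under $(q,p)\mapsto(q,p/|p|)$ to the contact isotopy generated by~$k$.

\begin{prop}
\label{flat}
There are no points $x,y\in\R^m$, equal or not, such that $F_x\prec F_y$ in $ST^*\R^m$.
\end{prop}

\begin{proof}
Suppose that $F_x\prec F_y$. We may take $x=0$. We may also assume that $y\ne 0$, because the last isotopy
of the chain remains positive when composed with the translations by $te$, $t\in[0,1]$,
for a small vector $e$. By Lemma~\ref{extension}, there is a compactly supported $k\ge 0$ whose time-one map takes
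$F_0$ to $F_y$. Let $K$ be its homogeneous extension and put $a=-y$.

For some constant $C$ we have $|K_p|\le C$ and $|K_q|\le C|p|$. Hence the trajectories of $K$ are
defined on $[0,1]$, and on those with $p(1)=a$ the value of $|p|$ stays in the interval
$I=[e^{-C}|a|,\,e^C|a|]$. Choose a smooth $\chi\ge 0$ with compact support in $(0,\infty)$
that equals $1$ near $I$. Let $(q,p)$ be the solution given by Proposition~\ref{trajectory}
for $H=\chi(|p|)K$.

The trajectory of $K$ ending at $(q(1),a)$ runs in the region where $H=K$, and so it coincides
with $(q,p)$ by uniqueness. Its projection to $ST^*\R^m$ starts on $F_0$, whence $q(1)=y$.
The integral in~\eqref{inequality} vanishes by~\eqref{euler}. Thus,
$$
0\le\langle a,q(1)\rangle=-|y|^2<0,
$$
a contradiction.
\end{proof}

\begin{cor}
\label{covered}
If $M$ is covered by an open subset $U\subset\R^m$, $m\ge 2$, then there are no points $x,y\in M$
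such that $F_x\prec F_y$ in $ST^*M$.
\end{cor}

\begin{proof}
The induced covering $ST^*U\to ST^*M$ is a local contactomorphism, and the preimage of a fibre
is a disjoint union of fibres, each mapped onto it diffeomorphically. So a chain of positive isotopies
from $F_x$ to $F_y$ would lift to a chain joining two fibres in $ST^*U\subset ST^*\R^m$.
\end{proof}

\subsection{Proof of the Legendrian Low conjecture}
\label{proofa}
Suppose that causally related events $x$ and $y$ have Legendrian unlinked skies.
The skies are then disjoint, and by Lemma~\ref{causal} we may name the events so that $\Sky_x\prec\Sky_y$.
The isotopy extension theorem provides a contactomorphism of $ST^*M$ taking $\Sky_x$ and $\Sky_y$
to two fibres. These fibres are related by $\prec$, contrary to Corollary~\ref{covered}.
This proves Theorem~\ref{thma}.\qed

\subsection{Proof of Theorem~\ref{thmc}}
\label{proofc}
Again we may assume that $\Sky_x\prec\Sky_y$. An isotopy interchanging the two skies would extend to a
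contact isotopy and give $\Sky_y\prec\Sky_x$, hence $\Sky_x\prec\Sky_x$.
Applying a contactomorphism that takes $\Sky_x$ to a fibre $F$, we would obtain $F\prec F$,
which Corollary~\ref{covered} excludes.\qed

\begin{rem}
Two refinements noted in~\cite{CN1} are retained. The links compared in Theorems~\ref{thma}
and~\ref{thmc} are not related by any contactomorphism. Also, since a chain of isotopies sweeps out
a compact set, it suffices to assume that every compact subset of $M$ has a neighbourhood covered by
an open subset of $\R^m$.
\end{rem}

\subsection{Proof of the Low conjecture for (2+1)-dimensional spacetimes}
\label{proofb}
The deduction is that of~\cite[\S9]{CN1}. Writing $p=(\cos\phi,\sin\phi)$, identify $ST^*\R^2$
with the $1$-jet bundle $J^1(S^1)$ by the contactomorphism
$$
(q,\phi)\longmapsto(\phi,\;-q_1\sin\phi+q_2\cos\phi,\;q_1\cos\phi+q_2\sin\phi).
$$
The fibres over $(0,0)$ and $(1,0)$ become the zero section and its $(1,1)$-cable.
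By the main theorem of~\cite{DG}, two oriented Legendrian links of this smooth isotopy type are Legendrian
isotopic if their corresponding components have equal Thurston--Bennequin and rotation numbers.
Orient all circles so that they have degree one over $S^1$. It follows that a Legendrian link in $ST^*\R^2$
is Legendrian isotopic to a pair of fibres provided that it is smoothly isotopic to such a pair
and each of its components is Legendrian isotopic to a fibre.

Suppose now that causally related events have topologically unlinked skies, named so that $\Sky_x\prec\Sky_y$.
Lift to $ST^*\R^2$ first a Legendrian isotopy from a fibre to $\Sky_x$, and then the chain
from $\Sky_x$ to $\Sky_y$. We get disjoint circles $\wt\Sky_x\prec\wt\Sky_y$, each Legendrian isotopic to a fibre.
The smooth unlinking isotopy lifts too, and takes $\wt\Sky_x\sqcup\wt\Sky_y$ to a pair of fibres.
By the previous paragraph and the isotopy extension theorem, some contactomorphism does the same.
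This contradicts Proposition~\ref{flat} and proves Theorem~\ref{thmb}.\qed

\end{document}
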